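\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[parfill]{parskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\tmix}{t_{\rm mix}}
\newcommand{\hav}{h_{\rm Av}}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\KL}{KL}

\title{The Fastest Mixing Markov Chain of Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how fast a Markov chain can mix when each state has at most $d$ neighbours. For an explicit constant $h_d$, every doubly stochastic such chain on $N$ states, reversible or not, needs at least $(1-o(1))\log N/h_d$ steps. For every $d\notin\{3,5,7,9\}$ this bound is attained on a random multiplex network. So the minimal total variation distance, over all weightings of the individual links, has cutoff at that time. The simple random walk is asymptotically optimal if and only if $d\geq10$. For $3\le d\le 9$ a non-reversible chain is faster by a constant factor. The lower bound comes from an entropy inequality valid for every chain of degree at most $d$ and every initial law.
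\end{abstract}

\section{Introduction}

A Markov chain $P$ on $[N]=\{1,\dots,N\}$ has \emph{degree at most $d$} if each state $x$ has at most $d$ neighbours. Here $y\neq x$ is a neighbour of $x$ when $P(x,y)+P(y,x)>0$. We fix $d\geq3$ and ask for the fastest such chain.

Our main example is a random multiplex network $G$. Its layers are $k=\lfloor d/2\rfloor$ independent uniform permutation matrices $S_1,\dots,S_k$. When $d$ is odd we take $N$ even and add the matrix $S_0$ of an independent uniform perfect matching. Links may be crossed in either direction. We write $\sP(G)$ for the set of \emph{all} doubly stochastic matrices supported on the links of $G$ and the diagonal. The weights may vanish, may differ between the two directions of a link, and may be chosen after seeing $G$.

Fernley and Gerencs\'er \cite{FG}, building on \cite{BCS}, minimised the distance to stationarity on a directed multiplex configuration model over weights that are constant on each layer. They showed that the best weights maximise the entropy of a single step. Here there are order $N$ free weights instead of finitely many. The objective also changes, because a step which is later undone adds nothing to the entropy of the walker's position.

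To see the resulting trade-off, consider for $\delta\in[0,1)$ the biased walk
\[
P_\delta=\sum_{j=1}^k\left(\frac{1+\delta}{d}S_j+\frac{1-\delta}{d}S_j^{-1}\right)+\frac{\mathbf 1_{d\text{ odd}}}{d}S_0 .
\]
Heuristically it mixes once its position has accumulated entropy $\log N$. The simple random walk $P_0$ has the most entropy per step, and increasing $\delta$ gives up some of this in return for less backtracking. Put
\[
\varrho=\frac{2\sqrt{d-1}}{d},\qquad \ell=\ell(\delta)=\sqrt{1-\varrho^2(1-\delta^2)} .
\]
For even $d$, entropy accumulates at the rate
\begin{equation}\label{eq_h}
h(\delta)=\frac{\ell}{2}\log(d-1)+\ell\artanh\ell-\delta\artanh\delta .
\end{equation}
This runs from $h(0)=\frac{d-2}{d}\log(d-1)$ to $h(1^-)=\log\frac d2$. For every $d\geq3$ we define
\[
h_d=\max_{0\leq\delta<1}h(\delta)=h(\delta_\star).
\]
The maximum exists by Proposition \ref{prop_edge}. We will show that no chain of degree at most $d$ does better than $h_d$, however inhomogeneous it is.

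The fastest mixing problem was posed for symmetric chains and their spectral gap in \cite{BDX}. Non-reversible chains on an \emph{enlarged} state space can be much faster \cite{DHN,CLP}. For example, the non-backtracking walk on a random regular graph mixes at time $\log_{d-1}N$ \cite{LS}. Without enlargement, Gerencs\'er \cite{Ge} showed that non-reversibility gains at most a constant factor on the cycle, which is the case $d=2$.

For $d\geq 3$, the simple random walk needs time $\log N/h(0)$, and this is attained on random regular graphs \cite{LS} and on Ramanujan graphs \cite{LP}. The entropic lower bound and matching cutoff for a fixed periodic choice of weights are in \cite{BL,CK}. The entropy of a homogeneous walk on a free group is classical \cite{Le}, so \eqref{eq_h} itself is not new. The closest extremal results that we know assume reversibility. Vir\'ag \cite{Vi} bounded the speed of a reversible walk by its speed on the regular tree, and Gilch and Ledrappier \cite{GL} maximised entropy over symmetric nearest-neighbour walks on a free group. A speed bound cannot give our result, since a non-reversible chain can have speed $1$.

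\subsubsection*{Notation}
Logarithms are natural, $H$ is Shannon entropy and $\KL$ is relative entropy. Constants, including those in $O(\cdot)$, depend only on $d$ unless stated otherwise.

\section{Main Results}

\begin{definition}
For a chain $P$ with stationary law $\pi$, write
\[
\cD_x(t)=\|P^t(x,\cdot)-\pi\|_{\rm TV},\qquad
\tmix(P,\epsilon)=\inf\{t\in\mathbb N:\max_x\cD_x(t)\leq\epsilon\}.
\]
For doubly stochastic $P$ we take $\pi$ to be uniform.
\end{definition}

\begin{theorem}\label{thm_optimiser}
Fix $d\geq3$ and $\epsilon\in(0,1)$.
\begin{enumerate}
\item[(a)] If $d\notin\{3,5,7,9\}$, then as $N\to\infty$
\[
\inf_{P\in\sP(G)}\frac{\tmix(P,\epsilon)}{\log N}\stackrel{\p}{\rightarrow}\frac1{h_d},
\]
and $P_{\delta_\star}$ attains this limit. The limit is the same if the infimum is taken over all doubly stochastic chains of degree at most $d$ on $[N]$.
\item[(b)] If $d\geq10$ then $h_d=\frac{d-2}{d}\log(d-1)$, and the simple random walk attains the limit.
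\item[(c)] If $3\leq d\leq9$, there is $\delta>0$ such that $\tmix(P_\delta,\epsilon)/\tmix(P_0,\epsilon)$ converges in probability to a constant less than $1$.
\end{enumerate}
\end{theorem}

So in case (a) the minimal distance $\inf_{P\in\sP(G)}\max_x\cD_x(t)$ has cutoff at time $\log N/h_d$. The simple random walk maximises the entropy of one step for every $d$, but it is the fastest chain only when $d\geq 10$. The uniform random $d$-regular graph is contiguous to $G$ conditioned on being simple \cite{GJKW}, so the conclusions about the infimum and the simple random walk hold on that graph too.

The lower bound is deterministic. It applies to typical starting points and to any stationary law.

\begin{theorem}\label{thm_lower}
There is a constant $C=C(d)$ such that, for every finite chain of degree at most $d$, every stationary law $\pi$ of it, and every integer $t\geq1$,
\[
\sum_x\pi(x)\cD_x(t)\geq1-2\pi\Big\{x:\pi(x)>e^{-h_dt-Ct^{3/4}}\Big\}-Ct^{-1/12}.
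\]
In particular, every doubly stochastic chain of degree at most $d$ on $[N]$ has
\[
\tmix(P,\epsilon)\geq\frac{\log N}{h_d}-O(\log^{3/4}N)
\]
once $N\geq N_0(d,\epsilon)$.
\end{theorem}

On non-bipartite $d$-regular Ramanujan graphs, the simple random walk has mixing time $\log N/h(0)+O_\epsilon(\sqrt{\log N})$ \cite{LP}. This gives the following consequence.

\begin{corollary}
For $d\geq10$, no doubly stochastic chain of degree at most $d$ beats the simple random walk on a non-bipartite $d$-regular Ramanujan graph of the same size by more than $O_\epsilon(\log^{3/4}N)$ steps.
\end{corollary}

We deduce Theorem \ref{thm_lower} from an inequality which assumes neither stationarity nor irreducibility.

\begin{theorem}\label{thm_entropy}
Let $(X_j)$ be a finite chain of degree at most $d$ with any initial law. For $L>1$, let $\tau$ be independent of the chain with $\p(\tau=j)=\frac1L(1-\frac1L)^j$ for $j\geq0$. Then, for a constant $\mu=\mu(d)$,
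\[
H(X_\tau\mid X_0)\leq h_dL+\tfrac12\big(H(X_\tau)-H(X_0)\big)+\log L+\mu .
\]
\end{theorem}

\begin{example}
The following rounded values are for illustration and are not used in the proofs.
\[
\begin{array}{c|cccc}
d&\delta_\star&h_d&h(0)&\log(d/2)\\\hline
4&0.965&0.697&0.549&0.693\\
6&0.822&1.132&1.073&1.099\\
8&0.583&1.471&1.459&1.386\\
10&0&1.758&1.758&1.609
\end{array}
\]
On a random $4$-regular graph the fastest chain mixes in about $1.43\log N$ steps, against $1.82\log N$ for the simple random walk.
\end{example}

\begin{remark}
Two questions remain open. For $d\in\{3,5,7,9\}$ we obtain the lower bound and the strict improvement in (c), but not the optimal constant. We also do not identify the profile of the minimal distance inside its cutoff window.
\end{remark}

\subsubsection*{Organisation of Paper}
In Section \ref{sec_approx} we lift the chain to its universal cover and write the entropy there as a sum over edges. In Section \ref{sec_cutoff} we bound this sum and prove Theorems \ref{thm_entropy} and \ref{thm_lower}. Section \ref{sec_opt} treats the walks $P_\delta$ and proves Theorem \ref{thm_optimiser}. The appendix proves the two-variable inequality which determines $h_d$ and the threshold $d=10$.

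\section{Approximation}\label{sec_approx}

Put $\beta=1-1/L$. We regard $\tau$ as the lifetime of a walker who survives each step with probability $\beta$. Let $\nu_0$ and $\nu_1$ be the laws of $X_0$ and $X_\tau$. In this section we assume that $\nu_0>0$ everywhere, and that $P(x,y)>0$ whenever $x,y$ are neighbours.

Lift the chain to a walk $\tilde X$ on the universal cover of the neighbour graph, started from a fixed lift of $X_0$. The cover consists of one tree for each component. Let $F(w,u)$ be the probability that the killed walk from $w$ visits $u$.

For adjacent $u,v$ lying above $x,y$, write
\[
f_{xy}=F(u,v)\in(0,1),\qquad z_{xy}=f_{xy}f_{yx}.
\]
Let $\gamma_x\in[1/L,1]$ be the probability that the killed walk from $u$ is never at $u$ at a positive time. On a tree, $F(w,u)$ is the product of the $f$'s along the geodesic from $w$ to $u$. Moreover
\begin{equation}\label{eq_endpoint}
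\p_w(\tilde X_\tau=u)=\frac{F(w,u)}{L\gamma_x}.
\end{equation}
Thus the entropy of $\tilde X_\tau$ is essentially its mean distance from the start in the Green metric $-\log F$, as for walks on groups \cite{BHM}.

The expected number of visits to $x$ is $L\nu_1(x)$. We set
\[
q_{xy}=\beta L\nu_1(x)P(x,y),\qquad n_x=L\nu_1(x)\gamma_x,
\]
so that $q_{xy}$ is the expected number of steps from $x$ to $y$. Sums over $y$ below run over the neighbours of $x$. The first two identities of the next lemma are forms of the standard Green function recursions on a tree \cite{Wo}.

\begin{lemma}\label{lem_green}
For every state $x$ and neighbour $y$,
\begin{gather}
q_{xy}=\frac{n_xf_{xy}}{1-z_{xy}},\label{eq_q}\\
n_x\Big(1+\sum_y\frac{z_{xy}}{1-z_{xy}}\Big)=\nu_1(x)+\sum_yq_{xy},\label{eq_balance}\\
\sum_y(q_{xy}-q_{yx})=\nu_0(x)-\nu_1(x).\label{eq_div}
\end{gather}
\end{lemma}

\begin{proof}
Conditioning on the first step gives
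\begin{equation}\label{eq_first}
\gamma_x=1-\beta P(x,x)-\sum_y\beta P(x,y)f_{yx}.
\end{equation}
To visit the neighbour $v$, the walk from $u$ either steps there at once, or takes some other first step, returns to $u$ and tries again. Hence
\[
f_{xy}=\beta P(x,y)+\big(1-\gamma_x-\beta P(x,y)f_{yx}\big)f_{xy}.
\]
This says $\gamma_xf_{xy}=\beta P(x,y)(1-z_{xy})$, which is \eqref{eq_q}. Multiplying \eqref{eq_first} by $L\nu_1(x)$ and using \eqref{eq_q} gives \eqref{eq_balance}. Finally, the number of exits from $x$ minus the number of entries is $\mathbf 1_{X_0=x}-\mathbf 1_{X_\tau=x}$, which gives \eqref{eq_div}.
\end{proof}

Let $s_{xy}$ be the expected number of directed edges above $(x,y)$ on the geodesic from $\tilde X_0$ to $\tilde X_\tau$.

\begin{lemma}\label{lem_geodesic}
Writing $z=z_{xy}$, we have $s_{xy}-s_{yx}=q_{xy}-q_{yx}$ and
\[
s_{xy}+s_{yx}=(q_{xy}+q_{yx})\frac{1+z}{1-z}-\frac{2z(n_x+n_y)}{(1-z)^2}.
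\]
\end{lemma}

\begin{proof}
Fix an edge $(u,v)$ above $(x,y)$. Removing it splits its tree into parts $U\ni u$ and $V\ni v$. Give each vertex $w$ of the tree the weight $\nu_0(w)$ of its projection.

Deck transformations preserve the walk and act simply transitively on the lifts of each vertex and of each directed edge. So we may fix the lift of the target and sum over lifts of the starting point instead. With \eqref{eq_endpoint}, this gives
\[
n_x=\sum_w\nu_0(w)F(w,u),\qquad s_{xy}=\sum_{w\in U}\nu_0(w)\,\p_w(\tilde X_\tau\in V).
\]
Abbreviate $f=f_{xy}$ and $f'=f_{yx}$, and put
\begin{align*}
\alpha&=\sum_{w\in U}\nu_0(w)F(w,u),&\theta&=\p_u(\tilde X_\tau\in V),\\
\alpha'&=\sum_{w\in V}\nu_0(w)F(w,v),&\theta'&=\p_v(\tilde X_\tau\in U).
\end{align*}
The strong Markov property gives $s_{xy}=\alpha\theta$ and
\[
n_x=\alpha+\alpha'f',\quad n_y=\alpha'+\alpha f,\quad\theta=f(1-\theta'),\quad\theta'=f'(1-\theta).
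\]
Solving these two pairs of linear equations,
\[
s_{xy}=\frac{f(1-f')(n_x-f'n_y)}{(1-z)^2}.
\]
Now add and subtract the corresponding expression for $s_{yx}$, and use \eqref{eq_q}.
\end{proof}

For each edge $e=\{x,y\}$, with an arbitrary orientation, introduce the coordinates
\[
a_e=\tfrac12\log\frac{q_{xy}}{q_{yx}},\qquad b_e=\tfrac12\log\frac1{z_{xy}}>0,\qquad m_e=2\sqrt{q_{xy}q_{yx}} .
\]
The first measures the bias across $e$, and the second measures how hard it is to cross $e$ and come back. By \eqref{eq_q},
\begin{equation}\label{eq_coords}
m_e=\frac{\sqrt{n_xn_y}}{\sinh b_e},\qquad q_{xy}+q_{yx}=m_e\cosh a_e,\qquad q_{xy}-q_{yx}=m_e\sinh a_e .
\end{equation}
Two functions will describe the contribution of an edge:
\begin{equation}\label{eq_theta}
\Theta(a,b)=\frac{b(\cosh a\cosh b-1)}{\sinh b}-a\sinh a,\qquad g(b)=e^{-b}+\frac2d\sinh b .
\end{equation}

\begin{proposition}\label{prop_identity}
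We have the identity
\begin{align*}
H(\tilde X_\tau\mid X_0)={}&\sum_em_e\Theta(a_e,b_e)-\sum_{e=\{x,y\}}\frac{b_e(\sqrt{n_x}-\sqrt{n_y})^2}{2\sinh^2b_e}\\
&+\frac12\sum_x\big(\nu_0(x)-\nu_1(x)\big)\log n_x+\E\log(L\gamma_{X_\tau}).
\end{align*}
\end{proposition}

\begin{proof}
By \eqref{eq_endpoint}, the entropy equals $\sum_{x}\sum_ys_{xy}\log(1/f_{xy})+\E\log(L\gamma_{X_\tau})$. By \eqref{eq_q},
\[
\log\frac1{f_{xy}}=b_e-a_e+\frac12\log\frac{n_x}{n_y},\qquad
\log\frac1{f_{yx}}=b_e+a_e-\frac12\log\frac{n_x}{n_y}.
\]
So by Lemma \ref{lem_geodesic}, the two orientations of $e$ together contribute
\[
(s_{xy}+s_{yx})b_e-m_ea_e\sinh a_e+\frac12(q_{xy}-q_{yx})\log\frac{n_x}{n_y}.
\]
Summing the last term over edges and using \eqref{eq_div} gives the third sum in the statement. For the first term, Lemma \ref{lem_geodesic} and \eqref{eq_coords} give
\[
s_{xy}+s_{yx}=m_e\frac{\cosh a_e\cosh b_e-1}{\sinh b_e}-\frac{(\sqrt{n_x}-\sqrt{n_y})^2}{2\sinh^2b_e}.\qedhere
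\]
\end{proof}

The degree bound enters through the second of the following two constraints.

\begin{lemma}\label{lem_budget}
If the chain has degree at most $d$, then
\[
\sum_em_e\cosh a_e\leq L,\qquad\sum_em_e\big(g(b_e)-\cosh a_e\big)\leq1 .
\]
\end{lemma}

\begin{proof}
The first sum is $\sum_x\sum_yq_{xy}$, which is at most $\E\tau\leq L$. Next, $e^{-b_e}/\sinh b_e=2z_{xy}/(1-z_{xy})$ and $2\sqrt{n_xn_y}\leq n_x+n_y$. Hence
\[
\sum_em_eg(b_e)\leq\sum_{e=\{x,y\}}(n_x+n_y)\Big(\frac{z_{xy}}{1-z_{xy}}+\frac1d\Big)\leq\sum_xn_x\Big(1+\sum_y\frac{z_{xy}}{1-z_{xy}}\Big).
\]
By \eqref{eq_balance}, the right side equals $1+\sum_em_e\cosh a_e$.
\end{proof}

\section{Cutoff}\label{sec_cutoff}

The hitting probabilities $f_{xy}$ depend on the whole chain, but we will use only the two constraints of Lemma \ref{lem_budget}. Proposition \ref{prop_edge} in the appendix supplies a multiplier $\mu=\mu(d)>0$ such that
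\begin{equation}\label{eq_edge}
\Theta(a,b)\leq h_d\cosh a+\mu\big(g(b)-\cosh a\big)\qquad\text{for all }a\in\mathbb R,\ b>0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm_entropy}]
The three entropies in the statement are continuous in $P$ and $\nu_0$. So, keeping the same neighbour graph, we may make the positivity assumptions of Section \ref{sec_approx}. By \eqref{eq_edge} and Lemma \ref{lem_budget},
\[
\sum_em_e\Theta(a_e,b_e)\leq h_dL+\mu .
\]
Now write $\log n_x=\log\nu_1(x)+\log(L\gamma_x)$. Gibbs' inequality gives $\sum\nu_0\log\nu_1\leq-H(X_0)$. Therefore the last two terms in Proposition \ref{prop_identity} add up to at most
\[
\tfrac12\big(H(X_\tau)-H(X_0)\big)+\tfrac12\E\log(L\gamma_{X_0})+\tfrac12\E\log(L\gamma_{X_\tau}).
\]
Each expectation is at most $\log L$, and the remaining term of the identity is nonpositive. Finally, $X_\tau$ is a function of $\tilde X_\tau$, so $H(X_\tau\mid X_0)\leq H(\tilde X_\tau\mid X_0)$.
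\end{proof}

A bound on mean entropy alone would not force the distance to be close to $1$, because an arbitrary chain may have both fast and slow regions. We use the freedom to choose the initial law to show that faster regions are negligible.

Let $\pi$ be stationary, and restrict the chain to its support. Define
\[
K=\frac1L\sum_{j\geq0}\beta^jP^j,\qquad K^*(y,x)=\frac{\pi(x)K(x,y)}{\pi(y)} .
\]
Then $K^*$ is the same average of powers of the time reversal of $P$, which also has degree at most $d$. Where $K(x,y)>0$, put
\[
\iota(x,y)=\log\frac1{K(x,y)}+\frac12\log\frac{\pi(y)}{\pi(x)}=\frac12\log\frac1{K(x,y)}+\frac12\log\frac1{K^*(y,x)} .
\]
Set $\psi(x)=\sum_yK(x,y)\iota(x,y)$ and $B=h_dL+\log L+\mu$.

\begin{lemma}\label{lem_typical}
We have
\[
\sum_x\pi(x)(\psi(x)-B)^+\leq\frac12,\qquad\sum_{x,y}\pi(x)K(x,y)\iota(x,y)^2=O(L^2).
\]
\end{lemma}

\begin{proof}
For any initial law $\nu_0$, Theorem \ref{thm_entropy} gives
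\[
\sum_x\nu_0(x)\psi(x)\leq B+\tfrac12\KL(\nu_0\|\pi)-\tfrac12\KL(\nu_1\|\pi)\leq B+\tfrac12\KL(\nu_0\|\pi).
\]
Take $\nu_0$ to be $\pi$ conditioned on $\{\psi>B+r\}$, if this set is nonempty. We obtain $\pi\{\psi>B+r\}\leq e^{-2r}$, and integrating over $r\geq0$ gives the first bound.

At most $(d+1)^j$ states can be reached from $x$ within $j$ steps. Hence
\[
\p_x\big(K(x,X_\tau)<e^{-r}\big)\leq e^{-j/L}+(d+1)^je^{-r}.
\]
Taking $j=\lfloor r/(2\log(d+1))\rfloor$ shows that $\log K(x,X_\tau)$ has second moment $O(L^2)$. The same holds for $K^*$, and the second expression for $\iota$ gives the second bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_lower}]
By increasing $C$ we may assume that $t$ is large. Take
\[
L=t^{1/3},\qquad M=\Big\lceil\frac{t+t^{3/4}}{L-1}\Big\rceil=O(t^{2/3}),
\]
so that $MB=h_dt+O(t^{3/4})$. Let $Z_0,\dots,Z_M$ be the stationary chain with kernel $K$, and write $\iota_i=\iota(Z_{i-1},Z_i)$. Then
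\[
\sum_{i=1}^M\iota_i\leq MB+\sum_{i=1}^M(\psi(Z_{i-1})-B)^++\sum_{i=1}^M\big(\iota_i-\psi(Z_{i-1})\big).
\]
By Lemma \ref{lem_typical}, the first sum on the right has mean at most $M/2$. The second is a martingale with variance $O(ML^2)=O(t^{4/3})$. Markov's and Chebyshev's inequalities give a constant $C'$ such that, outside an event of probability $O(t^{-1/12})$,
\[
\sum_i\iota_i\leq h_dt+C't^{3/4}.
\]

The factors of $\pi$ in $\iota$ telescope, so
\[
\frac{K^M(Z_0,Z_M)}{\pi(Z_M)}\geq\frac{\prod_iK(Z_{i-1},Z_i)}{\pi(Z_M)}=\frac{e^{-\sum_i\iota_i}}{\sqrt{\pi(Z_0)\pi(Z_M)}} .
\]
Let $W=\{x:\pi(x)>e^{-h_dt-(C'+1)t^{3/4}}\}$. Outside an event of probability $2\pi(W)+O(t^{-1/12})$, the ratio above is at least $e^{t^{3/4}}$. Therefore
\[
\sum_x\pi(x)\|K^M(x,\cdot)-\pi\|_{\rm TV}=\E\Big(1-\frac{\pi(Z_M)}{K^M(Z_0,Z_M)}\Big)^+\geq1-2\pi(W)-O(t^{-1/12}).
\]

It remains to return to the fixed time $t$. We have $K^M=\E[P^T]$, where $T$ is a sum of $M$ independent copies of $\tau$. Since $\E T\geq t+t^{3/4}$ and $T$ has variance $O(t^{4/3})$, we have $\p(T<t)=O(t^{-1/6})$. By convexity of the norm and monotonicity of $\cD_x$,
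\[
\|K^M(x,\cdot)-\pi\|_{\rm TV}\leq\cD_x(t)+\p(T<t).
\]
This proves the first statement. For uniform $\pi$, the set in that statement is empty whenever $h_dt+Ct^{3/4}\leq\log N$, which gives the second.
\end{proof}

\section{Optimisation}\label{sec_opt}

Let $\Gamma$ be the free product of $k$ copies of $\mathbb Z$ and, if $d$ is odd, one copy of $\mathbb Z/2\mathbb Z$. Its Cayley graph is the $d$-regular tree. Index the $d$ generators and inverses by $i$, and write $\bar i$ for the inverse of $i$. Let $p_i$ be the probability which $P_\delta$ gives to the corresponding move.

Let $(Y_j)$ be the walk on $\Gamma$ with step law $p$, started at the identity. Its Avez entropy is $\hav(\delta)=\lim_jH(Y_j)/j$. We use one external result.

\begin{theorem}[\cite{BL,BC}]\label{thm_BL}
For fixed $d\geq3$, $\delta\in[0,1)$ and $\epsilon\in(0,1)$,
\[
\frac{\tmix(P_\delta,\epsilon)}{\log N}\stackrel{\p}{\rightarrow}\frac1{\hav(\delta)} .
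\]
\end{theorem}

Bordenave and Lacoin prove this limit for any sequence of actions of $\Gamma$ satisfying a spectral hypothesis. The hypothesis is that every fixed power of a certain auxiliary nearest-neighbour operator, restricted to mean-zero functions, has norm converging to the corresponding norm on $\ell^2(\Gamma)$. The strong convergence theorem of Bordenave and Collins gives this, in probability, for independent uniform permutations and matchings.

To evaluate $\hav$, put $w_i=\sqrt{p_ip_{\bar i}}$ and $a_i=\frac12\log(p_i/p_{\bar i})$. Consider the Akemann--Ostrand function \cite{AO}
\[
\chi_\beta(\gamma)=\gamma+\frac12\sum_i\Big(\sqrt{\gamma^2+4\beta^2w_i^2}-\gamma\Big).
\]
The function $\chi_1$ is strictly convex and tends to infinity. It has $\chi_1(0)\leq1$ and $\chi_1'(0)=1-d/2<0$. So $\chi_1=1$ has a unique positive root $\gamma(\delta)$, and this root is simple. Define $b_i>0$ by $\sinh b_i=\gamma(\delta)/(2w_i)$.

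\begin{lemma}\label{lem_avez}
We have
\[
\hav(\delta)=\sum_iw_i\Theta(a_i,b_i),\qquad\sum_iw_i\cosh a_i=\sum_iw_ig(b_i)=1 .
\]
If $d$ is even or $\delta=0$, then $\hav(\delta)=h(\delta)$.
\end{lemma}

\begin{proof}
The two normalisations restate $\sum_ip_i=1$ and $\chi_1(\gamma(\delta))=1$.

Apply Section \ref{sec_approx}, with uniform initial law, to the walk with step law $p$ on $(\mathbb Z/3\mathbb Z)^k$, times $\mathbb Z/2\mathbb Z$ if $d$ is odd. Its neighbour graph is $d$-regular, and its lift is $(Y_j)$. By symmetry $n_x$ is constant, and $\gamma_x$ takes a single value $\gamma^{(L)}$. By \eqref{eq_coords}, an edge of type $i$ has $\sinh b_e=\gamma^{(L)}/(2\beta w_i)$. Proposition \ref{prop_identity} becomes
\[
H(Y_\tau)=\beta L\sum_iw_i\,\Theta\Big(a_i,\operatorname{arsinh}\frac{\gamma^{(L)}}{2\beta w_i}\Big)+O(\log L),
\]
and \eqref{eq_balance} becomes $\chi_\beta(\gamma^{(L)})=1$. Since $\chi_\beta\leq\chi_1<1$ on $(0,\gamma(\delta))$, we have $\gamma^{(L)}\geq\gamma(\delta)$. Hence $\gamma^{(L)}\to\gamma(\delta)$ as $L\to\infty$.

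On the other hand, $0\leq H(Y_\tau)-H(Y_\tau\mid\tau)\leq H(\tau)=O(\log L)$. So $H(Y_\tau)/L\to\hav(\delta)$, which proves the formula.

If $d$ is even or $\delta=0$, all $b_i$ equal one value $b$, and all $|a_i|$ equal $a=\artanh\delta$. The normalisations give $g(b)=\cosh a$ and $\hav(\delta)=\Theta(a,b)/\cosh a$. This is $h(\delta)$ by Lemma \ref{lem_curve}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_optimiser}]
By Proposition \ref{prop_edge} we may take $\delta_\star=0$ when $d\geq10$. So if $d\notin\{3,5,7,9\}$, then $d$ is even or $\delta_\star=0$, and Lemma \ref{lem_avez} gives $\hav(\delta_\star)=h_d$. Theorem \ref{thm_BL} now gives the upper bound in (a), attained by $P_{\delta_\star}\in\sP(G)$. Theorem \ref{thm_lower} gives the matching lower bound for all doubly stochastic chains of degree at most $d$ at once. This proves (a) and (b).

For (c), let $\Lambda_0$ be the function \eqref{eq_lambda} at $\delta=0$, and put $b_0=\log(d-1)$. By Lemma \ref{lem_avez},
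\[
\hav(\delta)-h(0)=\sum_iw_i\Lambda_0(a_i,b_i).
\]
Each $w_i$ is a smooth function of $\delta^2$, and the root $\gamma(0)$ is simple. Hence $b_i=b_0+O(\delta^2)$.

The function $\Lambda_0$ is even in $a$. By Lemma \ref{lem_curve}, at $(0,b_0)$ it satisfies
\[
\Lambda_0=\partial_b\Lambda_0=0,\qquad\partial_a^2\Lambda_0=r(0)-1 .
\]
Exactly $2k$ of the $a_i$ equal $\pm\artanh\delta$, and any remaining one is zero. Thus
\[
\hav(\delta)-\hav(0)=\frac kd\big(r(0)-1\big)\delta^2+O(\delta^4).
\]
For $d\leq9$ we have $r(0)>1$ by \eqref{eq_threshold}, so this is positive for small $\delta>0$. Theorem \ref{thm_BL} completes the proof.
\end{proof}

\appendix
\section{Appendix}

Here we prove \eqref{eq_edge}. Write $S=\sinh b$ and $C=\cosh b$, and define
\[
A=A(b)=\frac{SC-b}{S^3}>0 .
\]
Then $b/S=C-AS^2$ and $A'=(2-3AC)/S$. From these,
\begin{equation}\label{eq_derivs}
\begin{aligned}
(b\coth b)'&=AS,&\qquad(b\coth b)''&=2-2AC,\\
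(b/S)'&=-(1-AC)S,&(b/S)''&=b/S-2A .
\end{aligned}
\end{equation}

\begin{lemma}\label{lem_A}
For $b>0$ we have $\frac2{2C+1}\leq A\leq\frac2{2C-1}$. Moreover $A(b)(\cosh b-1)$ is nondecreasing in $b$, and $A(b)(\cosh b+1)$ is nonincreasing.
\end{lemma}

\begin{proof}
The functions $SC-b$ and $2S^3/(2C\pm1)$ vanish at $0$. Their derivatives are
\[
2S^2\qquad\text{and}\qquad2S^2\Big(1+\frac{1\mp C}{(2C\pm1)^2}\Big)
\]
respectively. Comparing them gives the two bounds. The monotonicity then follows from
\[
\frac{\rm d}{{\rm d}b}\big[A\cdot(C\pm1)\big]=\frac{C\pm1}{S}\big(2-A\cdot(2C\pm1)\big).\qedhere
\]
\end{proof}

For $\delta\in[0,1)$, with $\ell=\ell(\delta)$, put
\begin{align*}
a_\delta&=\artanh\delta,&b_\delta&=\tfrac12\log(d-1)+\artanh\ell,\\
r(\delta)&=\frac{\varrho^2b_\delta}{\ell},&\mu_\delta&=1+\frac{(1-2/d)\,b_\delta}{g'(b_\delta)\sinh b_\delta}.
\end{align*}
With $c_\delta(b)=b\coth b-h(\delta)+\mu_\delta$, define the Lagrangian
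\begin{equation}\label{eq_lambda}
\begin{aligned}
\Lambda_\delta(a,b)&=\Theta(a,b)-h(\delta)\cosh a-\mu_\delta\big(g(b)-\cosh a\big)\\
&=c_\delta(b)\cosh a-a\sinh a-b/S-\mu_\delta\,g(b).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem_curve}
The number $b_\delta$ is the unique positive solution of $g(b)=\cosh a_\delta$, and $\mu_\delta>0$. At $(a,b)=(a_\delta,b_\delta)$ we have
\[
\Theta(a,b)=h(\delta)\cosh a,\qquad\Lambda_\delta=\partial_b\Lambda_\delta=0,\qquad c_\delta(b)=1+r(\delta)(1-\delta^2)+a\delta .
\]
For $\delta>0$ we also have $h'(\delta)=\delta\big(r(\delta)-a_\delta\coth a_\delta\big)$.
\end{lemma}

\begin{proof}
We have $g(b)=\varrho\cosh(b-\frac12\log(d-1))$. This function is less than $1$ on $(0,\log(d-1))$ and increases from $1$ afterwards. Since $1-\ell^2=\varrho^2(1-\delta^2)$, we get $g(b_\delta)=\cosh a_\delta$ and $g'(b_\delta)/g(b_\delta)=\ell>0$. This proves the first sentence.

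Directly from \eqref{eq_theta},
\begin{equation}\label{eq_gids}
gC-1=Sg',\qquad C-g=(1-\tfrac2d)S,\qquad g'+(1-\tfrac2d)g=\varrho^2S .
\end{equation}
From now on we work at $(a,b)=(a_\delta,b_\delta)$. The first identity gives $\Theta/\cosh a=b\ell-a\delta=h(\delta)$, and hence $\Lambda_\delta=0$.

By \eqref{eq_derivs} and the second identity,
\[
\partial_b\Lambda_\delta=S-AS(C-g)-\mu_\delta g'=g'+(1-\tfrac2d)\frac bS-\mu_\delta g'=0 .
\]
The first identity also gives $\coth b-\ell=1/(gS)$. So by the third,
\[
c_\delta(b)-1=\frac b{gS}+\frac{(1-2/d)b}{g'S}+a\delta=\frac{\varrho^2b}{gg'}+a\delta ,
\]
and $gg'=\ell/(1-\delta^2)$.

Finally, differentiate $h=b_\delta\ell-a_\delta\delta$ using $\ell\ell'=\varrho^2\delta$. The two terms $\delta/(1-\delta^2)$ cancel, leaving $h'=\varrho^2\delta b_\delta/\ell-a_\delta$.
\end{proof}

We can now locate the threshold. Put $u=d-1$, so that $r(0)=4\log u/(u-1/u)$. The function $u-1/u-4\log u$ vanishes at $1$, decreases until $2+\sqrt3$ and then increases. It is negative at $u=8$, since $7.875<4\log 8$. It is positive at $u=9$, since $4\log9<8.8<80/9$. Hence
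\begin{equation}\label{eq_threshold}
r(0)>1\ \text{ for }3\leq d\leq9,\qquad r(0)<1\ \text{ for }d\geq10 .
\end{equation}

\begin{proposition}\label{prop_edge}
The function $h$ attains its maximum at some $\delta_\star\in[0,1)$, and we may take $\delta_\star=0$ if $d\geq10$. Inequality \eqref{eq_edge} holds with $\mu=\mu_{\delta_\star}$.
\end{proposition}

\begin{proof}
Suppose first that $d\leq9$. Then $h'>0$ just to the right of $0$, by \eqref{eq_threshold}. Also $h'<0$ near $1$, because $b_\delta-a_\delta$ stays bounded and $\varrho<1$. So there is an interior maximiser $\delta_\star$. If $d\geq10$, we \emph{define} $\delta_\star=0$ for the moment. In both cases $h(\delta_\star)>0$.

Write $\Lambda,c,\mu,a_\star,b_\star$ for the objects attached to $\delta_\star$. Lemma \ref{lem_curve} gives
\begin{equation}\label{eq_cstar}
c(b_\star)=1+a_\star\coth a_\star>2\quad(d\leq9),\qquad c(b_\star)=1+r(0)\in(1,2)\quad(d\geq10).
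\end{equation}
It suffices to prove $\Lambda\leq0$ everywhere. Indeed, evaluating at $(a_\delta,b_\delta)$ then shows $h(\delta)\leq h(\delta_\star)$ for all $\delta$. So $h(\delta_\star)=h_d$, and $\Lambda\leq0$ is exactly \eqref{eq_edge}.

\emph{Maximising over $a$.} Let $\phi(c)=\max_a(c\cosh a-a\sinh a)$. The derivative in $a$ of the bracket is $(c-1-a\coth a)\sinh a$. So for $c\leq2$ the maximum is at $a=0$, and $\phi(c)=c$. For $c>2$ it is at the $a>0$ with $a\coth a=c-1$, and there
\[
\phi=2\cosh a-A(a)\sinh^2a,\qquad\phi'=\cosh a,\qquad\phi''=1/A(a).
\]
In particular $\phi$ is continuously differentiable. Put
\[
R(b)=\max_a\Lambda(a,b)=\phi(c(b))-b/S-\mu g(b).
\]
By \eqref{eq_cstar}, the maximum at $b_\star$ is attained at $a_\star$. Hence $R(b_\star)=R'(b_\star)=0$ by Lemma \ref{lem_curve}.

\emph{The sign of $R''-R$.} Since $g''=g$, the term $\mu g$ drops out of $R''-R$. Where $c(b)>2$, let $a$ be the maximiser above. Then \eqref{eq_derivs} gives
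\begin{align*}
R''-R&=\frac{A(b)^2S^2}{A(a)}+A(a)\sinh^2a-2A(b)(C\cosh a-1)\\
&=\frac{\big[A(b)(C-1)-A(a)(\cosh a-1)\big]\big[A(b)(C+1)-A(a)(\cosh a+1)\big]}{A(a)} .
\end{align*}
By Lemma \ref{lem_A} the two brackets have opposite signs, so $R''-R\leq0$. Where $c(b)<2$ we have instead
\[
R''-R=J(b):=2-c(b)-2A(b)(C-1).
\]
The function $J$ is decreasing, and it is negative wherever $c(b)\geq2$. Let $b_1=\inf\{b>0:J(b)\leq0\}$. Then $R''\geq R$ on $(0,b_1)$. On $(b_1,\infty)$ we have $R''\leq R$, except possibly at the one point where $c=2$.

We also have $b_\star\geq b_1$. For $d\leq9$ this follows from \eqref{eq_cstar}. For $d\geq10$ we have $c(b_\star)>1$ and $C=\cosh\log(d-1)>5/2$. Lemma \ref{lem_A} then gives
\[
2A(b_\star)(C-1)\geq\frac{4(C-1)}{2C+1}>1,
\]
so $J(b_\star)<0$.

\emph{Conclusion.} For positive $b\geq b_1$, on either side of $b_\star$,
\[
R(b)=\int_{b_\star}^b\sinh(b-s)\,\big(R''(s)-R(s)\big)\,{\rm d}s\leq0 .
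\]
If $b_1>0$, then $c<2$ on $(0,b_1)$, so $R(0^+)=-h(\delta_\star)<0$. We have just seen that $R(b_1)\leq0$. A positive interior maximum on $(0,b_1)$ would have $R''\geq R>0$, which is impossible. Hence $R\leq0$ on $(0,\infty)$.
\end{proof}

\end{document}
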